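\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{corollary*}{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\acl}{acl}
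\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\domeq}{\mathrel{\underline{\square}}}
\def\ind{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{Domination, normal subgroups and splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies how much a fibration adds to the domination decomposition of its base. Eagles and Jimenez showed that fibers of rank $n$, almost internal to a minimal type $r$, add $m$ copies of $r$ for some $0\leq m\leq n$. We prove that $m$ is the corank of the orbits of a canonical normal subgroup of the binding group. Conversely, in differentially closed fields every connected normal subgroup occurs, over any prescribed non-algebraic base. This determines the possible values of $m$ for each connected transitive binding group there. We also compute the contribution of arbitrary finite rank fibers, in stable and in supersimple theories, and extend the splitting theorem for disintegrated fibers to locally modular ones.
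\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Up to domination equivalence, a type of finite rank in a stable theory is a Morley product of minimal types. In applications, however, a type usually comes as a tower of definable maps, for instance as a triangular system of differential equations. One would like to read the exponents of the Morley product off the tower, one map at a time.

Consider then $p\in S(A)$ and an $A$-definable map $f:p\to f(p)$. Suppose that its fibers $\tp(a/f(a)A)$ have rank $n$ and are almost internal to a minimal type $r$. For finite rank types in a superstable theory, Eagles and Jimenez prove in \cite[Theorem A]{EJ} that $p$ is domination equivalent to $f(p)\otimes r^{(m)}$ for some $0\leq m\leq n$. When $r\in S(A)$, they show that $m=n$ exactly if $f$ is \emph{uniformly} almost $r$-internal, a notion from \cite{Jim,JJP}. They observe that criteria forcing $m\in\{0,n\}$ would help in computations, and they give two: fibers without proper fibrations (under an assumption on the theory), and disintegrated $r$. Our aim is to identify $m$, and to find all the values it can take.

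We start by removing the hypotheses. Take $A$ algebraically closed and $a\models p$. For a minimal type $r$ over any parameters, let $m_r(f)$ be the largest rank over $f(a)A$ of a tuple from $\acl(aA)$ that is uniformly almost internal, over $f(a)$, to the $A$-conjugates of $r$. The following combines Theorem \ref{theo: count} and Corollary \ref{cor: stable}.

\begin{customthm}{A}
In a stable theory, let $f:p\to f(p)$ have fibers of finite rank $n$. Then $p$ is domination equivalent to
\[f(p)\otimes\bigotimes_r r^{(m_r(f))},\]
where $r$ runs over the minimal types up to non-orthogonality, and $\sum_r m_r(f)\leq n$. If the fibers are almost $r$-internal, then only $r$ can occur, and $m_r(f)=n$ if and only if $f$ is uniformly almost internal to the $A$-conjugates of $r$.
\end{customthm}

Here the base can have any rank, and the fibers need not be semi-minimal. With independent tuples in place of Morley products, the result holds in all simple theories eliminating hyperimaginaries. An extension to simple theories was suggested in \cite{EJ}. The proof is a relative form of the argument by which Buechler \cite[Proposition 3.1]{Bue} and Palac\'in and Wagner \cite[Theorem 3.6]{PW} show that a tuple is dominated by its first level. For $p$ of finite rank in a superstable theory, the exponents could also be found by applying their results, or \cite[Subsection 3.3]{EJ}, to $p$ and $f(p)$ and subtracting.

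Theorem A does not yet say which exponents a given kind of fiber can produce. Our main result, Theorems \ref{theo: galois} and \ref{theo: realize} below, answers this using binding groups.

\begin{customthm}{B}
\leavevmode
\begin{enumerate}
\item In a stable theory, let $r$ be minimal, and let $\calC$ be an $A$-type-definable set almost internal to $r$. Suppose that the fiber $\tp(a/f(a)A)$ is stationary and $\calC$-internal, of rank $n$. Then its binding group $G_f$ has a canonical type-definable normal subgroup $N_f$ such that
\[m_r(f)=n-U(N_f\cdot a).\]
\item In $\mathrm{DCF}_0$, let $\calC$ be the field of constants. Let $G$ be a connected algebraic group acting faithfully and transitively on a variety $X$, and let $H$ be a connected normal algebraic subgroup, all over $\calC$. Then every non-algebraic stationary type has a non-forking extension which is the base of a map $f$ with binding action $(G(\calC),X(\calC))$ and with $N_f=H(\calC)$.
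\end{enumerate}
\end{customthm}

The closest earlier result is due to Jaoui, Jimenez and Pillay \cite[Introduction and Proposition 3.10]{JJP}. They note that uniform internality amounts to triviality of the binding group relative to the family of all $\calC$-internal types. This is essentially the case $m=n$ of (1), and our definition of $N_f$ comes from it. Normality of binding groups relative to a larger family is also used in \cite[Subsection 2.1]{EJsplit}. Most of our work goes into (2), which shows that in $\mathrm{DCF}_0$ the constraint in (1) is the only one imposed by the action.

\begin{corollary*}
In $\mathrm{DCF}_0$, with $(G,X)$ as above and $x\in X$, the values of $m$ attained by maps with this binding action are exactly the numbers $\dim X-\dim Hx$, for $H$ a connected normal subgroup of $G$. The dichotomy $m\in\{0,n\}$ holds for all these maps if and only if every non-trivial such $H$ is transitive.
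\end{corollary*}

For example, if the fibers are the non-zero solutions of linear equations of order $n$ with Galois group $\GL_n$, then $m$ is $0$, $n-1$ or $n$, and each value occurs.

Finally we turn to splitting. By \cite[Theorem B]{EJ}, if the fibers are almost internal to disintegrated types, then either independent fibers are orthogonal or $f$ almost splits. This dichotomy fails for locally modular types. It remains true, however, that whatever the fibers add to the domination decomposition splits off, with no new parameters. This is Theorem \ref{theo: split}, which we also prove for simple theories.

\begin{customthm}{C}
In a stable theory, suppose that the fibers of $f$ have rank $n$ and are almost internal to locally modular minimal types. Let $m=\sum_r m_r(f)$. Then $p$ is interalgebraic over $A$ with $p_0\otimes r_1\otimes\cdots\otimes r_m$, where the $r_i\in S(A)$ are minimal, and $p_0$ maps onto $f(p)$ and is domination equivalent to it. Moreover, $m=n$ if and only if $f$ almost splits, and $m$ is the largest drop in rank that a point of one fiber can cause in an independent fiber.
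\end{customthm}

The article is arranged as follows. Section \ref{sec: prel} collects background on internality and reductions. Section \ref{sec: exp} proves Theorem A and the first part of Theorem B. Section \ref{sec: dcf} proves the second part, and gives a further restriction for autonomous equations. Section \ref{sec: split} proves Theorem C and shows that local modularity cannot be dropped from it.

\section{Preliminaries}\label{sec: prel}

We work in a large saturated model $\calU$ of a simple theory $T=T^{\mathrm{eq}}$ which eliminates hyperimaginaries. Stable and supersimple theories are examples. Our references are \cite{Pil} and \cite{Wag}. We write $U$ for the Lascar ($SU$) rank, and call a type \emph{minimal} if it has rank one and its domain is algebraically closed. We fix a small set $A=\acl(A)$. For stationary types, passing to $\acl(A)$ does not affect domination equivalence.

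Tuples $a$ and $b$ are \emph{domination equivalent over $B$}, written $a\domeq_B b$, if they are independent over $B$ from the same sets. In a stable theory, $p\domeq q$ means that $a\domeq_B b$ for some $B$, some $a\models p|_B$ and some $b\models q|_B$. This relation respects Morley products, and on minimal types it is non-orthogonality.

\begin{definition}
Let $\calR$ be an $A$-invariant family of partial types, and let $E\supseteq A$. The type $\tp(d/E)$ is \emph{almost $\calR$-internal} if $d\in\acl(Bc)$ for some $B\supseteq E$ with $d\ind_E B$ and some tuple $c$ of \emph{realizations of $\calR$ over $B$}, that is, of members of $\calR$ with parameters in $B$.

We let $\calI_\calR$ be the set of elements whose type over $A$ is almost $\calR$-internal. The \emph{$\calR$-reduction} of a tuple $a$ is $\ell_\calR(a)=\acl(Aa)\cap\calI_\calR$.
\end{definition}

Almost internality is preserved by extensions, non-forking restrictions, concatenation and algebraic closure. In particular $\ell_\calR(a)$ is algebraically closed and contains $A$. We write $\calM$ for the family of all minimal types, and omit the subscript when $\calR=\calM$. A subscript $r$ stands for the family of $A$-conjugates of $r$.

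We need two standard facts. For the first, see \cite[Section 5.1]{Wag}. The second follows from \cite[Lemma 1.4.3.3]{Pil} and transitivity of non-orthogonality through a minimal type.

\begin{fact}\label{fact: rank-one}
If $0<U(d/B)<\omega$, there are $B'\supseteq B$ with $d\ind_B B'$ and $c\in\acl(B'd)$ with $U(c/B')=1$.
\end{fact}

\begin{fact}\label{fact: conj}
In a stable theory, a minimal type which is non-orthogonal to a type over $A$ is non-orthogonal to all of its own $A$-conjugates.
\end{fact}

The next two lemmas are folklore, see \cite[Corollary 2.4]{PW} and \cite[Section 2]{EJ}. We include the short proofs.

\begin{lemma}\label{lem: cb}
Let $a$ be a small tuple and $B\supseteq A$ with $a\ind_A B$. If $\tp(c/B)$ is almost $\calR$-internal, then $a\ind_{\ell_\calR(a)}Bc$. In particular $a\ind_{\ell_\calR(a)}\calI_\calR$.
\end{lemma}

\begin{proof}
Take parameters witnessing the almost internality of $\tp(c/B)$, independent from $a$ over $Bc$, and add them to $B$. This preserves $a\ind_A B$, so we may assume that $c$ is a tuple of realizations of $\calR$ over $B$. Let $D=\acl(Aa)$, and let $(B_ic_i)_{i<\omega}$ be a Morley sequence in $\tp(Bc/D)$. Then $B_i\ind_A DB_{<i}$ for all $i$, so $D\ind_A\bigcup_iB_i$. The canonical base of $\tp(Bc/D)$ lies in $D\cap\dcl((B_ic_i)_{i<\omega})$, hence in $\ell_\calR(a)$.
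\end{proof}

\begin{lemma}\label{lem: coordinates}
Let $\calR\subseteq\calM$, and let $d$ be a finite tuple with $\tp(d/E)$ almost $\calR$-internal. There are an algebraically closed $B\supseteq E$ with $d\ind_EB$, and realizations $c_1,\dots,c_k$ of $\calR$ over $B$, each of rank one over $B$, such that $\acl(Bd)=\acl(Bc_1\cdots c_k)$.
\end{lemma}

\begin{proof}
Choose witnesses $B=\acl(B)$ and $c_1,\dots,c_k$ with $k$ least. No $c_i$ is in $B$, so each has rank one over $B$. If $c_i\notin\acl(Bd)$, then $d\ind_Bc_i$, and adding $c_i$ to $B$ would lower $k$.
\end{proof}

\section{The exponents of a fibration}\label{sec: exp}

In this section we fix $p=\tp(a/A)$ with $a$ a finite tuple, an $A$-definable map $f:p\to f(p)$, and $b=f(a)$. We call $\tp(a/Ab)$ \emph{the fiber}. All families $\calR$ are $A$-invariant.

\subsection{The uniformly internal part}

\begin{definition}
A tuple $e$ from $\acl(Aa)$ is \emph{uniformly almost $\calR$-internal over $b$} if $e\in\acl(Bbc)$ for some $B\supseteq A$ with $a\ind_AB$ and some tuple $c$ of realizations of $\calR$ over $B$. The map $f$ is \emph{uniformly almost $\calR$-internal} if this holds for $e=a$.
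\end{definition}

For $\calR=\{r\}$ with $r\in S(A)$, the condition on $f$ is the one used in \cite{JJP,EJ}. The following lemma extends \cite[Proposition 3.10]{JJP}.

\begin{lemma}\label{lem: uniform}
A finite tuple $e$ from $\acl(Aa)$ is uniformly almost $\calR$-internal over $b$ if and only if $e\in\acl(b\,\ell_\calR(a))$.
\end{lemma}

\begin{proof}
Given witnesses $B$ and $c$, Lemma \ref{lem: cb} yields $e\ind_{b\,\ell_\calR(a)}Bc$, so $e\in\acl(b\,\ell_\calR(a))$. Conversely, suppose that $e\in\acl(Abd)$ with $d$ a finite tuple from $\ell_\calR(a)$. Take $B,c$ witnessing the almost internality of $\tp(d/A)$, with $B\ind_{Ad}a$. Then $a\ind_AB$ and $e\in\acl(Bbc)$.
\end{proof}

\begin{definition}
If the fiber has finite rank $n$, the \emph{exponent} $m_\calR(f)$ is the maximum of $U(d/Ab)$ over finite tuples $d$ from $\ell_\calR(a)$.
\end{definition}

If $d$ attains the maximum, then $\ell_\calR(a)\subseteq\acl(Abd)$. Additivity of finite ranks gives
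\begin{equation}\label{eq: corank}
m_\calR(f)=n-U(a/b\,\ell_\calR(a)).
\end{equation}
By Lemma \ref{lem: uniform}, this agrees with the definition in the introduction, and $m_\calR(f)=n$ if and only if $f$ is uniformly almost $\calR$-internal.

We now show that domination only sees the uniformly internal part. Compare \cite[Theorem 3.6]{PW}, where there is no base $b$.

\begin{proposition}\label{pro: dominates}
Suppose that the fiber is almost $\calR$-internal, or that it has finite rank and $\calR=\calM$. Then $a\domeq_Ab\,\ell_\calR(a)$.
\end{proposition}

\begin{proof}
One direction holds because $b\,\ell_\calR(a)\subseteq\acl(Aa)$. For the other, suppose that $E=\acl(E)\supseteq A$ satisfies $E\ind_Ab\,\ell_\calR(a)$ and $E\not\ind_Aa$. Pick a finite tuple $d$ from $\Cb(a/E)$ with $d\not\ind_Aa$. Then $d\in\dcl(a_1\cdots a_k)$ for some Morley sequence $(a_i)$ in $\tp(a/E)$. Let $\bar b=(f(a_1),\dots,f(a_k))$. Since $b\ind_AE$, we have $\bar b\ind_AE$. Therefore
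\[d\ind_A\bar b\qquad\text{and}\qquad d\ind_A\ell_\calR(a).\]

If the fiber is almost $\calR$-internal, then so is $\tp(d/A\bar b)$, and hence so is $\tp(d/A)$. Lemma \ref{lem: cb} and transitivity give $d\ind_Aa$, a contradiction.

In the other case, $U(d/A)=U(d/A\bar b)$ is finite. Among the sets $B\supseteq A$ with $B\ind_{Ad}a$ and $B\ind_Aa$, choose one minimizing $U(d/B)$. As $d\not\ind_Aa$, this rank is positive. Take $B'$ and $c$ from Fact \ref{fact: rank-one}, with $B'c\ind_{Bd}a$. Then $B'c\ind_{Ad}a$. Also $B'\ind_Bda$, so $B'\ind_Aa$.

From $B'c\ind_{Ad}\ell(a)$ and $d\ind_A\ell(a)$ we get $B'c\ind_A\ell(a)$. Lemma \ref{lem: cb} gives $B'c\ind_{\ell(a)}a$, and so $B'c\ind_Aa$. But $U(d/B'c)<U(d/B)$, which contradicts the choice of $B$.
\end{proof}

\subsection{Counting the minimal types}

\begin{theorem}\label{theo: count}
Suppose that the fiber has finite rank, and let $m=m(f)$. There are an algebraically closed $B\supseteq A$ with $a\ind_AB$, and $c_1,\dots,c_m\in\acl(Ba)$ of rank one over $B$, such that:
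\begin{enumerate}
\item $b,c_1,\dots,c_m$ are independent over $B$, and $a\domeq_Bbc_1\cdots c_m$;
\item for each $\calR\subseteq\calM$, exactly $m_\calR(f)$ of the $c_i$ have almost $\calR$-internal type over $B$;
\item if $\calR\subseteq\calM$ and the fiber is almost $\calR$-internal, then $m_\calR(f)=m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $d$ from $\ell(a)$ with $U(d/Ab)=m$. Apply Lemma \ref{lem: coordinates} to $\tp(d/A)$, choosing $B\ind_{Ad}a$, so that $a\ind_AB$. Among the resulting $c_i$, keep a maximal subfamily independent over $Bb$ and avoiding $\acl(Bb)$. It has $U(d/Bb)=m$ members $c_1,\dots,c_m$. These are independent from $b$ over $B$, and
\[\acl(Bb\,\ell(a))=\acl(Bbc_1\cdots c_m).\]
If $E\ind_Bbc_1\cdots c_m$, then $EB\ind_Ab\,\ell(a)$. Proposition \ref{pro: dominates} gives $EB\ind_Aa$, so $E\ind_Ba$. This proves (1).

For (2), reorder so that $c_1,\dots,c_j$ are the ones with almost $\calR$-internal type over $B$. By Lemma \ref{lem: cb} they lie in $\acl(B\,\ell_\calR(a))$. Conversely, let $e\in\ell_\calR(a)\subseteq\ell(a)$, and let $i$ be least with $e\in\acl(Bbc_1\cdots c_i)$. If $i>0$, put $E=Bbc_1\cdots c_{i-1}$. By exchange $c_i\in\acl(Ee)$, so $\tp(c_i/E)$ is almost $\calR$-internal. Since $c_i\ind_BE$, it follows that $i\leq j$. Thus $\acl(Bb\,\ell_\calR(a))=\acl(Bbc_1\cdots c_j)$. Taking ranks over $Bb$, and using $a\ind_{Ab}B$, gives $j=m_\calR(f)$.

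In (3), each $\tp(c_i/Bb)$ is almost $\calR$-internal because $c_i\in\acl(Ba)$. As $c_i\ind_Bb$, so is $\tp(c_i/B)$, and (2) applies.
\end{proof}

\begin{corollary}\label{cor: stable}
Suppose that $T$ is stable and that the fiber has finite rank. Then
\[p\domeq f(p)\otimes\bigotimes_rr^{(m_r(f))}\qquad\text{and}\qquad\sum_rm_r(f)=m(f),\]
where $r$ runs over the minimal types up to non-orthogonality. If the fiber is almost internal to $r$, or to its $A$-conjugates, then $p\domeq f(p)\otimes r^{(m_r(f))}$.
\end{corollary}

\begin{proof}
Let $t_i=\tp(c_i/B)$ be given by Theorem \ref{theo: count}. Then $p\domeq f(p)\otimes t_1\otimes\cdots\otimes t_m$ and $t_i\not\perp p$. If $t_i\not\perp r$, then $t_i$ is almost $r$-internal. Conversely, if $t_i$ is almost internal to the conjugates of $r$, then by Lemma \ref{lem: coordinates} it is non-orthogonal to one of them, say $r'$. Then $r'\not\perp p$, so $r'\not\perp r$ by Fact \ref{fact: conj}, and $t_i\not\perp r$. Hence $m_r(f)$ counts the $i$ with $t_i\not\perp r$. The last statement follows from part (3) of the theorem.
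\end{proof}

If $T$ is superstable, weights are finite, so the domination equivalence determines the exponents. In particular $m_r(f)$ is the integer $m$ of \cite[Theorem A]{EJ}.

\begin{remark}
Let $d$ attain $m_\calR(f)$. Replacing $d$ by the code of its finite set of conjugates over $Aa$, we may assume that $d\in\dcl(Aa)$. If the fiber has no proper fibration, then by definition $d\in\acl(Ab)$ or $a\in\acl(Abd)$. So the dichotomy $m\in\{0,n\}$ of \cite[Subsection 3.4]{EJ} needs no assumption on the non-locally modular types of $T$.
\end{remark}

\subsection{Exponents and binding groups}

Assume in this subsection that $T$ is stable. Fix a minimal type $r$ and an $A$-type-definable set $\calC\subseteq\calI_r$. If $r\in S(A)$, one can take $\calC=r(\calU)$.

Suppose that the fiber $F=\tp(a/Ab)$ is stationary and $\calC$-internal. It is then almost internal to the conjugates of $r$, and has finite rank $n$. Its \emph{binding group} $G_f$ consists of the permutations of $F(\calU)$ induced by automorphisms fixing $Ab\cup\calC$ pointwise. By \cite[Lemma 7.4.2 and Theorem 7.4.8]{Pil}, the group $G_f$ is type-definable, its action is relatively definable, and $F(\calU)\subseteq\dcl(A\bar a\,\calC)$ for some small tuple $\bar a$ of realizations of $F$.

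\begin{definition}
We let $N_f\leq G_f$ be the group of permutations of $F(\calU)$ induced by automorphisms fixing $b$ and $\calI_r$ pointwise.
\end{definition}

\begin{lemma}\label{lem: homogeneous}
If $e,e'$ are small tuples with $e'\equiv_{\ell_r(e)}e$, then some automorphism fixing $\calI_r$ pointwise sends $e$ to $e'$.
\end{lemma}

\begin{proof}
An automorphism over $\ell_r(e)$ taking $e$ to $e'$ shows that $\ell_r(e')=\ell_r(e)$. By Lemma \ref{lem: cb}, both tuples are independent from $\calI_r$ over this algebraically closed set, so $e'\equiv_{\calI_r}e$. Given any $x$, we can therefore choose $x'$ with $e'x'\equiv_{\ell_r(ex)}ex$, and the same argument gives $e'x'\equiv_{\calI_r}ex$. We conclude by back-and-forth in the saturated model $\calU$.
\end{proof}

\begin{theorem}\label{theo: galois}
The group $N_f$ is a type-definable normal subgroup of $G_f$, and
\[p\domeq f(p)\otimes r^{(m)}\qquad\text{with}\qquad m=m_r(f)=n-U(N_f\cdot a).\]
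In particular, if every infinite type-definable normal subgroup of $G_f$ is transitive on $F(\calU)$, then $m\in\{0,n\}$.
\end{theorem}

\begin{proof}
Automorphisms over $A$ preserve $\calI_r$ setwise, so $N_f$ is normal. An element of $G_f$ is determined by its value on $\bar a$. As $b\in\dcl(A\bar a)$, Lemma \ref{lem: homogeneous} applied to $b\bar a$ gives
\[N_f=\{g\in G_f: g\bar a\equiv_{b\,\ell_r(\bar a)}\bar a\},\]
which is type-definable. The same lemma, applied to $ba$, shows that $N_f\cdot a$ is the set of realizations of $\tp(a/b\,\ell_r(a))$. Now use \eqref{eq: corank} and Corollary \ref{cor: stable}.
\end{proof}

\section{Realizing normal subgroups in differentially closed fields}\label{sec: dcf}

We now take $T=\mathrm{DCF}_0$, with derivation $\delta$. Let $\calC$ be the field of constants and $r$ its generic type. Recall that $\calC$ is a stably embedded pure algebraically closed field.

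A connected algebraic group $G$ over $\calC$ has a logarithmic derivative
\[\dlog:G(\calU)\to\Lie(G)(\calU),\qquad y\mapsto\delta(y)y^{-1},\]
see \cite[Chapter V]{Kol}. This map is surjective, its fibers are the cosets $yG(\calC)$, it commutes with homomorphisms defined over $\calC$, and
\[\dlog(yz)=\dlog(y)+\Ad(y)\dlog(z).\]
If a right-invariant form $\omega$ equals $\sum g_i\,dh_i$ near $y$, with $g_i,h_i$ regular functions defined over $\calC$, then $\omega(\dlog y)=\sum g_i(y)\delta(h_i(y))$.

Call a point of an irreducible variety $V$ \emph{$\delta$-generic} over a differential field of definition $D$ if its differential transcendence degree over $D$ is $\dim V$. Such points all have the same type over $D$, and they remain $\delta$-generic when constants are added to $D$.

\subsection{An obstruction from simple poles}

Comparing orders of poles is a classical way to rule out algebraic solutions, as in \cite{Ros}. We need the following version. The fields $\Omega$ and $E$ are not assumed to be closed under $\delta$.

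\begin{lemma}\label{lem: pole}
Let $K=\Omega(s)^{\alg}$ be a differential subfield of $\calU$, where $\Omega$ is an algebraically closed field and $s\notin\Omega$. Let $v$ be a valuation on $K$, trivial on $\Omega$, with $v(s)=1$ and $v(\delta\Omega)\geq0$. Let $E\subseteq K$ be an algebraically closed field such that $\delta s$ is transcendental over $E$ and $v$ is trivial on $E(\delta s)$.

Let $Q$ be a connected linear algebraic group or an abelian variety over $E\cap\calC$, and let $\xi\in\Lie(Q)(E)$. If $\dlog z=\xi/s$ for some $z\in Q(K)$, then $\xi=0$.
\end{lemma}

\begin{proof}
Each $x\in K$ has a Puiseux expansion $\sum x_\rho s^\rho$ over $\Omega$, which converges to $x$ in the completion $\widehat K$ of $(K,v)$. As $v(\delta x_\rho)\geq0$, the series
\[\sum_\rho\Big(\delta x_\rho+\rho x_\rho\frac{\delta s}{s}\Big)s^\rho\]
converges too. This defines a derivation $K\to\widehat K$ which agrees with $\delta$ on $\Omega(s)$, and hence on its algebraic closure $K$. Since $v(\delta s)=0$, we obtain
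\begin{equation}\label{eq: leading}
v\big(s\,\delta x-v(x)\,\delta(s)\,x\big)>v(x)\qquad\text{for all }x\in K^\times.
\end{equation}
In particular $v(s\,\delta x)>0$ for all $x$ in the valuation ring $\calO$.

We claim that $z\in Q(\calO)$. For an abelian variety this holds by properness. Otherwise, embed $Q$ as a closed subgroup of $\GL_d$, so that $s\,\delta z=\xi z$. Let $\rho$ be the least valuation of an entry of $z$. By \eqref{eq: leading}, all entries of $(\xi-\rho\,\delta(s)I)z$ have valuation greater than $\rho$. If $\rho\neq0$, then $\rho\,\delta s\notin E$ is not an eigenvalue of $\xi$, so
\[\xi-\rho\,\delta(s)I\in\GL_d(E(\delta s))\subseteq\GL_d(\calO).\]
All entries of $z$ would then have valuation greater than $\rho$, which is absurd. So $\rho=0$. The same argument applies to $z^{-1}$, which satisfies $s\,\delta(z^{-1})=-z^{-1}\xi$. This proves the claim.

As $\calO$ is local, $z\in V(\calO)$ for some affine open $V\subseteq Q$ over $E\cap\calC$. Let $\omega$ be a right-invariant form over $E\cap\calC$, and write $\omega=\sum g_i\,dh_i$ with $g_i,h_i$ regular on $V$. Then
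\[\omega(\xi)=\sum g_i(z)\cdot s\,\delta(h_i(z))\]
has positive valuation. It lies in $E$, so it is zero. This holds for all such $\omega$, hence $\xi=0$.
\end{proof}

\subsection{The construction}

We use the equation
\begin{equation}\label{eq: main}
\dlog y=\alpha+\frac{\beta}{b_1-\gamma},\qquad\alpha\in\Lie(G),\quad\beta\in\Lie(H),
\end{equation}
where $b_1$ is a coordinate on the base and $\alpha,\beta,\gamma$ are generic parameters. Generic coefficients are a familiar way to make a binding group as large as possible, see the examples in \cite{JM,FJM}. The role of the pole is to make the equation depend on the base along all of $H$, in a way that no change of parameters can undo.

\begin{theorem}\label{theo: realize}
Let $A_0$ be an algebraically closed differential field with constant field $k$, and let $q\in S(A_0)$ be non-algebraic. Let $G$ be a connected algebraic group acting faithfully and transitively on a variety $X$, and $H$ a connected normal algebraic subgroup, all over $k$.

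Then there are $A\supseteq A_0$, a type $p\in S(A)$ and an $A$-definable map $f:p\to q|_A$ with stationary $\calC$-internal fiber, whose binding action is definably isomorphic to $(G(\calC),X(\calC))$ by an isomorphism taking $N_f$ to $H(\calC)$.
\end{theorem}

\begin{proof}
Let $(\alpha,\beta,\gamma)$ be $\delta$-generic in $\Lie(G)\times\Lie(H)\times\mathbb A^1$ over $A_0$, and put $A=A_0\langle\alpha,\beta,\gamma\rangle^{\alg}$. Take $b\models q|_A$, and a coordinate $b_1$ of $b$ outside $A_0$. Set
\[L=A_0\langle b\rangle^{\alg},\qquad s=b_1-\gamma,\qquad u=\alpha+\beta/s.\]
Note that $(\alpha,\beta,\gamma)$ is $\delta$-generic over $L$. Let $Y=yG(\calC)$ be the set of solutions of \eqref{eq: main}, and fix $x\in X(k)$. We take $a=(b,yx)$ and $p=\tp(a/A)$, and let $f$ be the first projection.

\medskip
\emph{Step 1: the binding action.} Let $\bar c$ be any finite tuple of constants, and $D=L\langle\beta,\gamma\rangle(\bar c)$. Then $u$ is $\delta$-generic in $\Lie(G)$ over $D$, so every element of $Y$ is $\delta$-generic in $G$ over $D$. Hence all elements of $Y$ have the same type over $D\langle u\rangle$. As $G$ is connected, $Y$ has Morley degree one, so they have the same type over $\acl(Du)=\acl(Ab\bar c)$.

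An automorphism $\sigma$ fixing $Ab\cup\calC$ sends $y$ to $yg_\sigma$ for some $g_\sigma\in G(\calC)$. By the previous paragraph and stable embeddedness of $\calC$, every element of $G(\calC)$ is some $g_\sigma$, even with $\sigma$ fixing $\acl(Ab)$. So the fiber is stationary and $\calC$-internal, with set of realizations $\{b\}\times yX(\calC)$. For $x'\in X(\calC)$ we have $\sigma(yx')=yg_\sigma x'$. Since the action is faithful, this identifies the binding action with $(G(\calC),X(\calC))$.

By Theorem \ref{theo: galois} and $\omega$-stability, $N_f$ corresponds to $N(\calC)$ for a normal algebraic subgroup $N$ of $G$. Explicitly,
\[N(\calC)=\{g_\sigma:\sigma\text{ fixes }b\text{ and }\calI_r\text{ pointwise}\}.\]
Another choice of $y\in Y$ would conjugate this group, and so would not change it. Therefore $N$ is invariant under automorphisms over $Ab$, and is defined over $\calC\cap\dcl(Ab)$. This field is contained in $k_1=\calC\cap L$, because $(\alpha,\beta,\gamma)$ is independent over $L$ from any tuple of constants.

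\medskip
\emph{Step 2: $N\leq H$.} The logarithmic derivative of the image of $y$ in $G/H$ is the image of $\alpha$, which is defined over $A$. So the image of $y$ has $\calC$-internal type over $A$, and lies in $\calI_r$. Hence $g_\sigma\in H(\calC)$ whenever $\sigma$ fixes $b$ and $\calI_r$.

\medskip
\emph{Step 3: an algebraic solution modulo $N$.} Let $\pi:G\to G/N$ be the quotient map, defined over $k_1$. The point $\pi(y)$ is fixed by all automorphisms fixing $b$ and $\calI_r$. Lemma \ref{lem: homogeneous} gives $\pi(y)\in\dcl(b\,\ell_r(b,\pi(y)))$. By Lemma \ref{lem: uniform}, applied to the tuple $(b,\pi(y))$, there are an algebraically closed differential field $M\supseteq A$ with $b\ind_AM$, and constants $\bar c$, such that $\pi(y)\in\acl(Mb\bar c)$. Enlarging $M$ independently from $b$, we may assume that $\dlog w=\alpha$ for some $w\in G(M)$. Let $K=M\langle b\rangle^{\alg}$.

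Choose a formula $\phi(z,\bar t)$ over $K$, true of $(\pi(y),\bar c)$, such that each $\phi(z,\bar c')$ defines a finite set of solutions of $\dlog z=d\pi(u)$ in $G/N$. The constant tuples $\bar c'$ for which this set is non-empty form a non-empty $K$-definable set. One of them therefore lies in the algebraically closed field $K\cap\calC$. This gives $z_0\in(G/N)(K)$ with $\dlog z_0=d\pi(u)$.

Put $\eta=\Ad(w^{-1})\beta\in\Lie(H)(M)$ and $z_1=\pi(w)^{-1}z_0$. Then
\[\dlog z_1=d\pi(\eta)/s.\]
The image of $z_1$ in $G/H$ has logarithmic derivative zero, so it is a point over $K\cap\calC$. Multiplying $z_1$ on the right by a point of $(G/N)(K\cap\calC)$, which does not change $\dlog z_1$, we may assume that $z_1\in(H/N)(K)$.

\medskip
\emph{Step 4: $N=H$.} Suppose not. Then $H/N$ is connected and non-trivial. By Chevalley's structure theorem it has a non-trivial quotient $Q$ over $k_1$ which is linear or an abelian variety. Let $\psi:H\to Q$ be the resulting surjection, and $\xi=d\psi(\eta)$. The image $z\in Q(K)$ of $z_1$ satisfies $\dlog z=\xi/s$.

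The field $L\langle w,\eta,\gamma\rangle$ contains $\alpha,\beta,\gamma$, so $(w,\eta,\gamma)$ is $\delta$-generic in $G\times\Lie(H)\times\mathbb A^1$ over $L$. In particular $\gamma$, $\delta\gamma$ and the coordinates of $\eta$ are algebraically independent over $L$. As $d\psi$ is non-zero and defined over $L$, we get $\xi\neq0$.

We now check the hypotheses of Lemma \ref{lem: pole}. Let $S\sqcup\{b_1\}$ be a transcendence basis of $L$ over $A_0$. Since $b\ind_{A_0}M$, it is also one of $K$ over $M$. Put
\[\Omega=M(S)^{\alg},\qquad E=L(\eta)^{\alg}.\]
Then $K=\Omega(s)^{\alg}$ and $s\notin\Omega$. Let $v$ extend the $s$-adic valuation of $\Omega(s)$. The residue of $b_1$ is $\gamma$, which is transcendental over the subfield $\Omega_0=A_0(S,\eta,\delta\gamma)$ of $\Omega$. So $v$ is trivial on
\[\Omega_0(b_1)^{\alg}=L(\eta,\delta\gamma)^{\alg}.\]
This field contains $E$ and $\delta s=\delta b_1-\delta\gamma$, and $\delta s$ is transcendental over $E$. Finally, $\delta\Omega$ lies in the $\Omega$-linear span of $\delta M\cup\delta S\subseteq M\cup L$. As $v$ is trivial on $\Omega$ and on $L$, we have $v(\delta\Omega)\geq0$. The lemma gives $\xi=0$, a contradiction.
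\end{proof}

\begin{remark}
The base of $f$ does not depend on $H$, up to parallelism. Nor does the fiber, up to parallelism and conjugation: by Step 1, $\tp(yx/Ab)$ is the unique extension of $\tp(yx/k\langle u\rangle)$, and $u$ is $\delta$-generic over $k$ for every $H$. So even the base and the fiber together do not determine the exponent.
\end{remark}

\subsection{The possible exponents}

Fix a faithful transitive action of a connected algebraic group $G$ on a variety $X$ of dimension $n$, over $\calC$, and a point $x\in X(\calC)$. Say that $f$ is \emph{of type $(G,X)$} if its fiber is stationary and $\calC$-internal, with binding action definably isomorphic to $(G(\calC),X(\calC))$.

\begin{corollary}\label{cor: spectrum}
The exponents $m_r(f)$ of the maps of type $(G,X)$ are exactly the numbers $n-\dim Hx$, where $H$ is a connected normal algebraic subgroup of $G$. They all lie in $\{0,n\}$ if and only if every non-trivial such $H$ is transitive on $X$.
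\end{corollary}

\begin{proof}
Given $f$, apply Theorem \ref{theo: galois} and let $H$ be the identity component of the algebraic group corresponding to $N_f$. The converse is Theorem \ref{theo: realize}. For the second statement, note that all orbits of $H$ have the same dimension, by normality. This dimension is $0$ exactly when $H$ is trivial, by faithfulness. It is $n$ exactly when $H$ is transitive, as $X$ is irreducible.
\end{proof}

\begin{example}
For $n\geq2$, the connected normal subgroups of $\GL_n$ are the trivial group, the scalars, $\SL_n$ and $\GL_n$. For the action on $\mathbb A^n\setminus\{0\}$, the exponents are therefore $n$, $n-1$ and $0$.

For $\SL_2$ acting on itself, they are $3$ and $0$. The fibers of \eqref{eq: main} then have a proper fibration, given by $\SL_2\to\mathbb P^1$, so this dichotomy is not covered by \cite[Subsection 3.4]{EJ}.
\end{example}

Fewer exponents survive over constant parameters. The reason is the known commutativity of differential Galois groups over constant fields, compare the proof of \cite[Theorem 3.9]{FJM}.

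\begin{proposition}
If $A\subseteq\calC$ and $f$ is of type $(G,X)$, then $m_r(f)\leq n-\dim[G,G]x$. In particular $p\domeq f(p)$ whenever $[G,G]$ is transitive.
\end{proposition}

\begin{proof}
Choose $d$ from $\ell_r(a)$ attaining $m_r(f)$. An almost $\calC$-internal type is interalgebraic with a $\calC$-internal one \cite[Lemma 3.6]{JM}, so we may assume that $\tp(d/A)$ is $\calC$-internal. Then $d$ lies in a strongly normal extension of an algebraically closed field of constants. By Kolchin's theorem \cite[Chapter VI]{Kol}, this extension is generated by a point $w$ of a connected algebraic group $\Gamma$, where $\xi=\dlog w$ is constant and the conjugates of $w$ over $\calC$ form the coset $w\Gamma(\calC)$.

The derivative of $\Ad(w^{-1})\xi$ is $-\Ad(w^{-1})[\xi,\xi]=0$. So this element does not change when $w$ is replaced by a conjugate, and it is fixed by $\Ad(\Gamma)$. It follows that $\xi$ is central, and that the image of $w$ in $\Gamma/Z(\Gamma)$ is constant. Hence $\Gamma$ is commutative.

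Commutators of automorphisms over $\calC$ therefore fix $d$. So the orbit $[G_f,G_f]\cdot a$ consists of realizations of $\tp(a/Abd)$, a type of rank $n-m_r(f)$.
\end{proof}

\section{Splitting for locally modular fibers}\label{sec: split}

We return to a simple theory and to the notation of Section \ref{sec: exp}. A type over $E$ is \emph{one-based} if every tuple $d$ of its realizations is independent from every $D\supseteq E$ over $\acl(Ed)\cap\acl(D)$. Let $\calL$ be the family of one-based minimal types. In a stable theory, these are the locally modular ones. Wagner proved in \cite[Corollary 9]{Wag04} that a type almost internal to one-based types is one-based.

This lets us remove the extra parameters from Lemma \ref{lem: coordinates}. Similar uses of one-basedness appear in \cite[Proposition 2.3]{MP} and \cite[Subsection 3.1]{EJ}.

\begin{lemma}\label{lem: descent}
Let $E=\acl(E)\supseteq A$, and let $d$ be a finite tuple with $\tp(d/E)$ almost $\calL$-internal. Then $d$ is interalgebraic over $E$ with a tuple of elements of rank one over $E$.
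\end{lemma}

\begin{proof}
Take $B$ and $c_1,\dots,c_k$ from Lemma \ref{lem: coordinates}, and put $E_i=\acl(Ed)\cap\acl(Bc_i)$. By one-basedness $d\ind_{E_i}Bc_i$. As $c_i\in\acl(Bd)$, we get $c_i\in\acl(BE_i)$, so we can pick $e_i\in E_i\setminus E$. From $e_i\ind_EB$ we see that $e_i\notin B$. Thus $e_i$ and $c_i$ are interalgebraic over $B$, and $U(e_i/E)=U(e_i/B)=1$. Finally, $d\in\acl(Be_1\cdots e_k)$ and $de_1\cdots e_k\ind_EB$, so $d\in\acl(Ee_1\cdots e_k)$.
\end{proof}

We say that $f$ \emph{almost splits} if $\acl(Aa)=\acl(Abc)$ for some $c$ with $c\ind_Ab$. A realization $a^*$ of $p$ is \emph{in general position} if $a^*\ind_Ab$ and $a\ind_Af(a^*)$. This says that $b$ and $f(a^*)$ are independent, and that $a$ and $a^*$ realize non-forking extensions of their fibers to $Abf(a^*)$.

\begin{theorem}\label{theo: split}
Suppose that the fiber is almost $\calL$-internal, of rank $n$, and let $m=m(f)$. There are $a_0,c_1,\dots,c_m$, independent over $A$, such that
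\[\acl(Aa)=\acl(Aa_0c_1\cdots c_m),\qquad U(c_i/A)=1,\qquad b\in\dcl(a_0),\qquad a_0\domeq_Ab.\]
Moreover:
\begin{enumerate}
\item $f$ almost splits if and only if $m=n$;
\item $m$ is the maximum of $n-U(a/Aba^*)$ over all $a^*\models p$ in general position.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{theo: count}(3), there is $d$ from $\ell_\calL(a)$ with $U(d/Ab)=m$. By Lemma \ref{lem: descent}, we may take its coordinates to have rank one over $A$. Extract a subtuple $\bar c=(c_1,\dots,c_m)$ of rank $m$ over $Ab$. Then $b,c_1,\dots,c_m$ are independent over $A$, and $\ell(a)\subseteq\acl(Ab\bar c)$.

Now apply Lemma \ref{lem: descent} to $\tp(a/\acl(Ab))$. From the resulting elements, extract a tuple $\bar e$ of length $n-m$ and of rank $n-m$ over $Ab\bar c$. Put $a_0=b\bar e$. Comparing ranks gives $\acl(Aa)=\acl(Aa_0\bar c)$ and $\bar e\ind_{Ab}\bar c$. Hence $a_0\ind_A\bar c$, and
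\[\ell(a_0)\subseteq\acl(Aa_0)\cap\acl(Ab\bar c)=\acl(Ab).\]
Proposition \ref{pro: dominates}, applied to $a_0$, yields $a_0\domeq_Ab$.

If $m=n$, then $a_0=b$ and $f$ almost splits. Conversely, let $c$ witness almost splitting. Then $\tp(c/Ab)$ is almost $\calL$-internal and does not fork over $A$. So $c$ lies in $\ell(a)$, and $m=n$.

For (2), let $a^*$ be in general position. From $a^*\ind_Ab$ we get $a^*\ind_Aa_0$, so
\[U(a/Aba^*)\geq U(a_0/Aba^*)=n-m.\]
To reach this bound, choose $a^*\equiv_{A\bar c}a$ with $a^*\ind_{A\bar c}a$. Each of $b$ and $f(a^*)$ is independent from $\bar c$ over $A$, so $a^*$ is in general position by transitivity. Since $\bar c\in\acl(Aa^*)$, we have $U(a/Aba^*)\leq U(a/Ab\bar c)=n-m$.
\end{proof}

For disintegrated fibers in a superstable theory, \cite[Theorem B]{EJ} corresponds to the two extreme cases $m=0$ and $m=n$. For locally modular fibers, the intermediate cases are needed.

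\begin{example}
Let $t$ be the generic type of $(\mathbb Z/4\mathbb Z)^{\omega}$, and let $r$ be its image under $x\mapsto2x$. Then $t\domeq r$, see \cite[Subsection 3.2]{EJ}. Consider the map $t^{(n-m)}\otimes r^{(m)}\to r^{(n-m)}$ which doubles the first $n-m$ coordinates and forgets the others. Its fibers have rank $n$ and are internal to the locally modular type $r$, so they are pairwise non-orthogonal. Its exponent is $m$.
\end{example}

Without local modularity, both (1) and (2) fail, and no fixed number of fibers detects the exponent.

\begin{example}
In $\mathrm{DCF}_0$, let $d\geq2$, let $t_0,\dots,t_{d-1}$ be differentially independent, and let $A=\mathbb Q\langle\bar t\rangle^{\alg}$. Let $p$ be the generic type of
\[\begin{cases}
\delta x=0\\
\delta y=t_0+t_1x+\cdots+t_{d-1}x^{d-1}
\end{cases}\]
and let $f$ be the projection to $x$. If $\delta w_i=t_i$, then $y-\sum w_ix^i$ is constant. So $f$ is uniformly internal to the constants, and $m=n=1$.

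Now take any realizations $(x_j,y_j)$ of $p$, for $1\leq j\leq d$, with the $x_j$ independent over $A$. Inverting a Vandermonde matrix shows that $\delta\bar y$ and $\bar t$ generate the same differential field over $\mathbb Q(\bar x)$. The $y_j$ are therefore differentially independent over $\mathbb Q(\bar x)$, and so algebraically independent over $A(\bar x)$. Thus points of $d$ independent fibers are always independent. In particular $f$ does not almost split, since the end of the proof of Theorem \ref{theo: split} would then produce a dependent pair.
\end{example}

\end{document}
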